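\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\dbP{\mathbb{P}}
\def\dbQ{\mathbb{Q}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\bL{{\mathbb{L}^2_{\cP}}}
\def\bH{{\mathbb{H}^2_{\cP}}}
\def\bS{{\mathbb{S}^2_{\cP}}}
\def\bI{{\mathbb{I}^2_{\cP}}}
\def\ua{\underline{a}}
\def\oa{\overline{a}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}

\title{Martingale Representation for the $G$-expectation\\ by Smooth Supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Soner, Touzi and Zhang \cite{STZ}, which writes a $G$-martingale as the sum of a stochastic integral and a non-increasing $G$-martingale. We mollify the viscosity solution of the $G$-heat equation and leave the equation unchanged. No regularity theory for fully nonlinear equations is used. In particular, degenerate volatility bounds need no separate construction.
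\end{abstract}

\section{Introduction}

Peng's $G$-expectation \cite{Peng07,Peng19} models a market in which the volatility is only known to lie between two bounds. The bounds are symmetric $d\times d$ matrices with
\begin{equation}\label{e.bounds}
0\le \ua\le \oa,\qquad \oa>0,
\end{equation}
and the conditional expectations $\E^G_t$ are built from the equation $\partial_tu+G(D^2u)=0$, where
\[
G(\gamma):=\frac12\sup_{a\in A}\tr[a\gamma],\qquad A:=\{a:\ \ua\le a\le\oa\}.
\]
Denis \& Martini \cite{DM} describe the same market by a non-dominated family $\cP$ of martingale measures. The duality theorem of Denis, Hu \& Peng \cite{DHP} links the two descriptions.

The representation problem asks for an integrand $H$ and a non-decreasing process $K$ such that $-K$ is a $G$-martingale and
\[
\E^G_t[\xi]=\E^G[\xi]+\int_0^tH_s\,dB_s-K_t .
\]
Peng \cite{Peng07} solved it for cylindrical $\xi$ and non-degenerate $G$, and Xu \& Zhang \cite{XZ} treated symmetric martingales. Soner, Touzi \& Zhang \cite[Theorem 5.1]{STZ} gave the result under \eqref{e.bounds} for all $\xi$ in a class $\cL^2_\cP$ of square integrable random variables. Song \cite{Song} obtained it for $\xi\in\cL^p_G$, $p>1$, when $G$ is non-degenerate. An essential part of these statements is that $H$ is a limit of step processes, uniformly over $\cP$. Decomposing a supermartingale under each measure and then aggregating, as in \cite{NS,Nutz}, works in much greater generality but does not give this property.

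The proofs of the full statement that we know all start from a classical solution, and so depend on Krylov's $C^{2,\alpha}$ theory \cite{Krylov87}. Since $\ua$ may be singular, in \cite{STZ} the function $G$ is first made uniformly elliptic and smooth. One then passes to the limit along an increasing family of subsets of $\cP$. Hu, Ji \& Li \cite{HJL} observed that this method approximates $H$ by step processes only on each subset separately. They proved the uniform approximation, for backward equations as well, when $G$ is the sum of a non-degenerate block and of one-dimensional degenerate terms. Their argument uses Krylov's estimate, an enlarged path space, and a lower bound on second derivatives that is uniform in the regularization.

Our proof uses none of these tools. Let $\cC$ be the cone of processes $Y_0+\int H\,dB-K$ in which $H$ is a limit of step processes and $K$ is merely non-decreasing. There are three steps.
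\begin{enumerate}
\item The cone $\cC$ is closed, by It\^o's formula for the square.
\item A mollification of the viscosity solution is a classical \emph{supersolution}, and so defines an element of $\cC$. Hence $\E^G_\cdot[\xi]\in\cC$.
\item The resulting $-K$ is automatically a $G$-martingale, because it is a $G$-martingale minus a stochastic integral.
\end{enumerate}

Each ingredient has a history. The estimate in the first step is that of \cite[Section 5.4]{STZ}, modelled on \cite{EKPPQ}; for a single measure see also Barlow \& Protter \cite{BP}. Mollifying supersolutions of a convex equation is a standard device, see Krylov \cite{Krylov00} and Barles \& Jakobsen \cite{BJ}. Bouchard \& Nutz \cite{BN} used it to construct almost optimal hedges under model uncertainty. The third step is an elementary property of sublinear expectations \cite{Peng19}. Our contribution is to notice that the approximating processes need not be $G$-martingales, so that these ingredients suffice.

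Sections \ref{s.G}, \ref{s.qs} and \ref{s.norms} contain the definitions and the facts that we quote, namely the basic properties of $\E^G_t$ and the duality of \cite{DHP}. Section \ref{s.mrt} states the theorem and carries out the three steps. The Appendix adapts the duality to the class $\cP$. No result of \cite{STZ} is assumed.

\subsection{Notation and spaces}

\begin{itemize}
\item $\Omega$ is the space of continuous paths $\omega:[0,1]\to\R^d$ with $\omega_0=0$. The canonical process is $B$ and its raw filtration is $(\cF_t)$. Under a given measure, It\^o calculus is performed in the usual augmentation.
\item $W$ is a standard $d$-dimensional Brownian motion on an auxiliary space with expectation $\E$.
\item $\cL_{ip}$ consists of the variables $\varphi(B_{t_1},\dots,B_{t_n})$ with $\varphi$ bounded and Lipschitz.
\item A \emph{step process} is a finite sum $\sum_jh_j\mathbf 1_{[s_j,s_{j+1})}$, where $h_j$ is $\R^d$-valued and $\cF_{s_j}$-measurable, with components in $\cL_{ip}$.
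\item $\omega\otimes_t\omega'$ is the path equal to $\omega_s$ for $s\le t$ and to $\omega_t+\omega'_s-\omega'_t$ for $s\ge t$.
\item $cI_d\vee\ua$ is obtained from $\ua$ by replacing each eigenvalue $\lambda$ by $\max(\lambda,c)$.
\item $\cL^p_G$ is defined in Section \ref{s.G}, and $\cP$ in Section \ref{s.qs}. The spaces $\cL^2_\cP$, $\bH$, $\cH^2_\cP$, $\bS$ and $\bI$ are defined in Section \ref{s.norms}.
\end{itemize}

\section{The $G$-expectation of Peng \cite{Peng07,Peng19}}\label{s.G}

The material of this section is standard and holds for degenerate $G$; see \cite[Chapters 2 and 3]{Peng19}.

For a bounded Lipschitz function $f$ on $\R^d$, let $u(r,x)=S_rf(x)$, $r\ge0$, be the bounded viscosity solution of $\partial_ru=G(D^2u)$, $u(0,\cdot)=f$. By the comparison principle, $(S_r)$ is a semigroup of contractions for the uniform norm which commutes with translations. Moreover $\|S_rf-f\|_\infty\le C\,\mathrm{Lip}(f)\sqrt r$, and
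\[
S_rf(x)\ge\E\big[f(x+a^{1/2}W_r)\big],\qquad a\in A .
\]
The last inequality holds because its right side solves $\partial_ru=\frac12\tr[aD^2u]$, and is therefore a subsolution.

Let $\xi=\varphi(B_{t_1},\dots,B_{t_n})\in\cL_{ip}$, with $0=t_0<\dots<t_n=1$. Put $\varphi_n:=\varphi$ and $x_0:=0$. For $i=n,\dots,1$ and $z=(x_1,\dots,x_{i-1})$, define
\[
v_i(t,z,x):=S_{t_i-t}[\varphi_i(z,\cdot)](x)\quad(t\le t_i),\qquad
\varphi_{i-1}(z):=v_i(t_{i-1},z,x_{i-1}).
\]
With $Z_i:=(B_{t_1},\dots,B_{t_{i-1}})$, the conditional $G$-expectation is the continuous process
\begin{equation}\label{e.def}
\E^G_t[\xi]:=v_i(t,Z_i,B_t),\qquad t_{i-1}\le t\le t_i,
\end{equation}
and $\E^G:=\E^G_0$. By the properties of $S$, the function $v_i$ is bounded and uniformly continuous on $(-\infty,t_i]\times(\R^d)^i$, and
\begin{equation}\label{e.mean}
v_i(t,z,x)\ge\E\big[v_i(t+h,z,x+a^{1/2}W_h)\big],\qquad a\in A,\quad t<t+h\le t_i .
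\end{equation}
We need no further information on $v_i$. An equivalent form of the definition \eqref{e.def} is
\begin{equation}\label{e.shift}
\E^G_t[\xi](\omega)=\E^G[\xi(\omega\otimes_t\cdot\,)] .
\end{equation}

The space $\cL^p_G$ is the completion of $\cL_{ip}$ for the norm $\E^G[|\xi|^p]^{1/p}$. The operators $\E^G_t$ extend to contractions of $\cL^1_G$. They are monotone and sublinear, and $\E^G_s\E^G_t=\E^G_s$ for $s\le t$.

A progressively measurable process $Y$ with values in $\cL^1_G$ is a \emph{$G$-martingale} if $\E^G_s[Y_t]=Y_s$ for $s\le t$. It is \emph{symmetric} if $-Y$ is a $G$-martingale too. The integral of a step process,
\[
\int_0^tH_s\,dB_s:=\sum_jh_j\cdot(B_{t\wedge s_{j+1}}-B_{t\wedge s_j}),
\]
is a symmetric $G$-martingale with values in $\cL^2_G$.

\section{The quasi-sure setting of Denis \& Martini \cite{DM}}\label{s.qs}

Let $\overline\cP$ be the set of probability measures on $\Omega$ under which $B$ is a martingale and $d\langle B\rangle_t=\hat a_t\,dt$ with $\hat a_t\in A$. As in \cite{STZ}, the class $\cP$ consists of those $\dbP\in\overline\cP$ for which there is a constant $c=c(\dbP)>0$ with
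\begin{equation}\label{e.lower}
\hat a_t\ge cI_d\vee\ua,\qquad dt\times d\dbP\text{-a.e.}
\end{equation}
\emph{Quasi-surely} (q.s.) means almost surely under each $\dbP\in\cP$.

\begin{rem}\label{r.class}
For some degenerate bounds no measure satisfies \eqref{e.lower}. An example is $\ua=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, $\oa=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. To avoid an empty class in such cases, we read \eqref{e.lower} as $\hat a_t\ge cI_d$. Everything below also holds with this second reading for all bounds satisfying \eqref{e.bounds}.
\end{rem}

We quote the following control representation.

\begin{thm}[{\cite[Section 3]{DHP}}]\label{t.dhp}
For $\xi\in\cL_{ip}$ we have $\E^G[\xi]=\sup_\alpha\E[\xi(X^\alpha)]$. Here $X^\alpha:=\int_0^\cdot\alpha_s^{1/2}dW_s$, and $\alpha$ runs over the $A$-valued processes that are progressively measurable for the filtration of $W$.
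\end{thm}

Let $\cP(t,\dbP)$ be the set of measures in $\cP$ that agree with $\dbP$ on $\cF_t$. For $\xi$ bounded or non-negative, put
\[
M^\dbP_t(\xi):=\esup_{\dbP'\in\cP(t,\dbP)}\E^{\dbP'}[\xi\,|\,\cF_t],\qquad\dbP\text{-a.s.}
\]
The next statement is part of \cite[Proposition 3.4]{STZ}. It serves only to compare norms, and we prove it in the Appendix.

\begin{prop}\label{p.dual}
Let $\xi\in\cL_{ip}$. Then
\begin{enumerate}
\item[\rm(i)] $\E^G[\xi]=\sup_{\dbP\in\cP}\E^\dbP[\xi]$;
\item[\rm(ii)] $\E^G_t[\xi]\le M^\dbP_t(\xi)$, $\dbP$-a.s., for all $t\in[0,1]$ and $\dbP\in\cP$.
\end{enumerate}
\end{prop}

By (i), we identify $\cL^p_G$ with the closure of $\cL_{ip}$, among random variables modulo q.s.\ equality, for the norm $\sup_{\dbP\in\cP}\E^\dbP[|\xi|^p]^{1/p}$.

\section{Spaces and norms}\label{s.norms}

The norms are those of \cite{STZ}:
\begin{gather*}
\|\xi\|^2_\bL:=\sup_{\dbP\in\cP}\E^\dbP\Big[\esup_{t\in[0,1]}M^\dbP_t(|\xi|)^2\Big],\\
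\|H\|^2_\bH:=\sup_{\dbP\in\cP}\E^\dbP\Big[\int_0^1\hat a_tH_t\cdot H_t\,dt\Big],\qquad
\|Y\|^2_\bS:=\sup_{\dbP\in\cP}\E^\dbP\Big[\sup_{t\in[0,1]}|Y_t|^2\Big].
\end{gather*}
In the first line the essential supremum is that of a family of random variables under $\dbP$. We identify elements at distance zero and use the following spaces.
\begin{itemize}
\item $\cL^2_\cP$ is the closure of $\cL_{ip}$ for $\|\cdot\|_\bL$.
\item $\bH$ consists of the progressively measurable $\R^d$-valued processes of finite norm, and $\cH^2_\cP$ is the closure in $\bH$ of the step processes.
\item $\bS$ consists of the progressively measurable, q.s.\ continuous real processes of finite norm. Its subset $\bI$ consists of those which are q.s.\ non-decreasing and start from $0$.
\end{itemize}
In \cite{STZ} step processes may take values in $\cL^2_G$. Nothing is lost by our choice, since we prove existence in $\cH^2_\cP$ as defined here and uniqueness in all of $\bH$.

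The spaces $\bS$ and $\bH$, and hence $\cH^2_\cP$, are complete. Indeed, from a Cauchy sequence extract a subsequence whose increments have summable norms. Under each $\dbP\in\cP$, it converges uniformly in $t$ almost surely in the first case. In the second case it converges $dt\times d\dbP$-a.e., by \eqref{e.lower}. Take the pointwise limit where it exists and $0$ elsewhere. This process is progressively measurable and does not depend on $\dbP$. By Fatou's lemma it is the limit in norm.

\section{The martingale representation theorem}\label{s.mrt}

The idea is already visible for $\xi=\varphi(B_1)$, where $\E^G_t[\xi]=v_1(t,B_t)$. If $w$ is smooth, then
\[
dw(t,B_t)=\nabla w(t,B_t)\,dB_t+\Big(\partial_tw+\frac12\tr[\hat a_tD^2w]\Big)(t,B_t)\,dt .
\]
For the drift to be non-positive, it suffices that $\partial_tw+\frac12\tr[aD^2w]\le0$ for each $a\in A$. These are linear inequalities with constant coefficients. The function $v_1$ satisfies them in the form \eqref{e.mean}, and they survive convolution even though the nonlinear equation does not.

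\subsection{Main result}

\begin{thm}[{\cite[Theorem 5.1]{STZ}}]\label{t.main}
Suppose that \eqref{e.bounds} holds and let $\xi\in\cL^2_\cP$. Then $Y_t:=\E^G_t[\xi]$ has a version in $\bS$. There is a unique pair $(H,K)\in\cH^2_\cP\times\bI$ such that, for all $t\in[0,1]$,
\begin{equation}\label{e.main}
Y_t=\E^G[\xi]+\int_0^tH_s\,dB_s-K_t=\xi-\int_t^1H_s\,dB_s+K_1-K_t,\qquad\text{q.s.}
\end{equation}
The process $-K$ is a $G$-martingale. The integral is both a $G$-stochastic integral and the It\^o integral under every $\dbP\in\cP$. Finally,
\begin{equation}\label{e.bound}
\|Y\|_\bS+\|H\|_\bH+\|K\|_\bS\le11\,\|\xi\|_\bL .
\end{equation}
\end{thm}

The next three subsections prepare the proof, which is given in Subsection \ref{ss.proof}.

\subsection{Stochastic integrals}

\begin{lem}\label{l.int}
The integral of step processes extends to a linear map $H\mapsto N=\int_0^\cdot H_s\,dB_s$ from $\cH^2_\cP$ to $\bS$, with $\|N\|_\bS\le2\|H\|_\bH$. The process $N$ is the It\^o integral under every $\dbP\in\cP$. It is also a $G$-stochastic integral, that is, $N_t$ is the limit in $\cL^2_G$ of the integrals of step processes approximating $H$. If $Y$ is a $G$-martingale, so is $Y-N$.
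\end{lem}

\begin{proof}
For step processes the bound is Doob's inequality under each $\dbP$. The map extends because $\bS$ is complete, and the extension is the It\^o integral under each $\dbP$ by the It\^o isometry. At a fixed time, the $\bS$-norm dominates the $\cL^2_G$-norm, which gives the convergence in $\cL^2_G$. Since $\E^G_s$ is a contraction, the identities $\E^G_s[\pm N_t]=\pm N_s$, $s\le t$, pass to the limit. Subadditivity, used twice, now gives
\[
Y_s-N_s=\E^G_s[Y_t]-\E^G_s[N_t]\le\E^G_s[Y_t-N_t]\le\E^G_s[Y_t]+\E^G_s[-N_t]=Y_s-N_s .\qedhere
\]
\end{proof}

\subsection{Estimates}

Let $\cC\subset\bS$ be the set of processes
\begin{equation}\label{e.cone}
Y=Y_0+\int_0^\cdot H_s\,dB_s-K,\qquad Y_0\in\R,\quad H\in\cH^2_\cP,\quad K\in\bI .
\end{equation}
No martingale property is required of $K$.

\begin{prop}\label{p.closed}
The set $\cC$ is closed in $\bS$. Moreover, \eqref{e.cone} implies
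\begin{equation}\label{e.apriori}
\|H\|_\bH\le4\|Y\|_\bS,\qquad\|K\|_\bS\le6\|Y\|_\bS .
\end{equation}
\end{prop}

\begin{proof}
Let $(Y,H,K)$ and $(Y',H',K')$ satisfy \eqref{e.cone}, and write $\delta Y,\delta H,\delta K$ for the differences. Under each $\dbP\in\cP$, It\^o's formula gives
\[
\int_0^1\hat a_t\,\delta H_t\cdot\delta H_t\,dt
=|\delta Y_1|^2-|\delta Y_0|^2+2\int_0^1\delta Y_t\,d(\delta K_t)-2\int_0^1\delta Y_t\,\delta H_t\,dB_t .
\]
The square root of the bracket of the last integral has expectation at most $\|\delta Y\|_\bS\|\delta H\|_\bH<\infty$. By the Burkholder--Davis--Gundy inequality, that integral has mean zero. The total variation of $\delta K$ is at most $K_1+K'_1$. Taking expectations and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{e.diff}
\|\delta H\|_\bH^2\le\|\delta Y\|_\bS^2+2\|\delta Y\|_\bS\big(\|K\|_\bS+\|K'\|_\bS\big).
\end{equation}

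Let $y,h,k$ be the norms of $Y,H,K$. With $(Y',H',K')=0$, \eqref{e.diff} reads $h^2\le y^2+2yk$. Since $\sup_tK_t=K_1=Y_0-Y_1+\int_0^1H_s\,dB_s$, we also have $k\le2y+h$. Thus $h^2\le5y^2+2yh$. This gives $h\le(1+\sqrt6)y\le4y$ and $k\le6y$.

Now let $Y^n\in\cC$ converge to $Y$ in $\bS$, and let $(H^n,K^n)$ be as in \eqref{e.cone}. By \eqref{e.apriori} the norms of the $K^n$ are bounded. By \eqref{e.diff} the sequence $(H^n)$ is then Cauchy, and has a limit $H\in\cH^2_\cP$. Lemma \ref{l.int} shows that $K^n$ converges in $\bS$ to $K:=Y_0+\int_0^\cdot H_s\,dB_s-Y$. A subsequence converges uniformly in $t$, q.s., so $K\in\bI$ and $Y\in\cC$.
\end{proof}

\subsection{Approximation}

\begin{prop}\label{p.approx}
For $\xi\in\cL_{ip}$, the process $Y_t=\E^G_t[\xi]$ belongs to $\cC$.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_n$ be as in \eqref{e.def} and fix $\e>0$. Set $w_i:=v_i*\rho_i$, where $\rho_i$ is a smooth probability density with compact support in $(0,\infty)\times(\R^d)^i$. The value of $w_i$ at time $t$ involves $v_i$ only at earlier times, so $w_i$ is defined for all $t\le t_i$. It is smooth in $(t,z,x)$, with bounded derivatives of every order. Since $v_i$ is uniformly continuous, we can take the support of $\rho_i$ so close to the origin that $|w_i-v_i|\le\e$.

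Averaging the translates of \eqref{e.mean} against $\rho_i$ shows that $w_i$ satisfies \eqref{e.mean} too. Subtract $w_i(t,z,x)$, divide by $h$ and let $h\downarrow0$. This gives
\begin{equation}\label{e.super}
\partial_tw_i+\frac12\tr[aD^2_xw_i]\le0\qquad\text{for all }a\in A,\ t<t_i .
\end{equation}

Define $Y^\e_0:=Y_0$ and, successively for $i=1,\dots,n$,
\begin{align*}
Y^\e_t&:=Y^\e_{t_{i-1}}+w_i(t,Z_i,B_t)-w_i(t_{i-1},Z_i,B_{t_{i-1}}),&&t\in(t_{i-1},t_i],\\
H^\e_t&:=\nabla_xw_i(t,Z_i,B_t),&&t\in[t_{i-1},t_i).
\end{align*}
The process $Y$ obeys the same recursion with $v_i$ in place of $w_i$. Therefore
\begin{equation}\label{e.close}
|Y^\e_t-Y_t|\le2n\e\qquad\text{on }[0,1]\times\Omega .
\end{equation}
Under any $\dbP\in\overline\cP$, apply It\^o's formula on each $[t_{i-1},t_i]$. By \eqref{e.super},
\begin{equation}\label{e.ito}
K^\e:=Y_0+\int_0^\cdot H^\e_s\,dB_s-Y^\e\quad\text{is non-decreasing},\qquad\dbP\text{-a.s.},
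\end{equation}
because $dK^\e_t=-\big(\partial_tw_i+\frac12\tr[\hat a_tD^2_xw_i]\big)(t,Z_i,B_t)\,dt$ and $\hat a_t\in A$.

Next, $\nabla_xw_i$ is bounded and Lipschitz, and $\hat a$ is bounded. Hence the components of $H^\e_s$ lie in $\cL_{ip}$, and
\[
\E^\dbP\big[|H^\e_t-H^\e_s|^2\big]\le C_\e(t-s),\qquad t_{i-1}\le s\le t<t_i,
\]
with $C_\e$ independent of $\dbP$. Freeze $H^\e$ at the left endpoints of a partition containing the $t_i$. This gives a step process, which converges to $H^\e$ in $\bH$ as the mesh tends to zero. So $H^\e\in\cH^2_\cP$, and $K^\e\in\bI$ by Lemma \ref{l.int} and \eqref{e.ito}.

Thus $Y^\e\in\cC$. By \eqref{e.close} and Proposition \ref{p.closed}, $Y\in\cC$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.proof}

Choose $\xi^n\in\cL_{ip}$ with $\|\xi^n-\xi\|_\bL\to0$ and put $Y^n_t:=\E^G_t[\xi^n]$. For each $t$ and $\dbP\in\cP$, Proposition \ref{p.dual}(ii) gives
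\[
|Y^n_t-Y^m_t|\le\E^G_t\big[|\xi^n-\xi^m|\big]\le M^\dbP_t\big(|\xi^n-\xi^m|\big),\qquad\dbP\text{-a.s.}
\]
The left side is continuous in $t$. Taking the supremum over rational $t$, we find $\|Y^n-Y^m\|_\bS\le\|\xi^n-\xi^m\|_\bL$. In the same way $\|Y^n\|_\bS\le\|\xi^n\|_\bL$. Hence $Y^n$ converges in $\bS$ to some $Y$ with $\|Y\|_\bS\le\|\xi\|_\bL$.

Since $M_1^\dbP(|\eta|)=|\eta|$, the $\bL$-norm dominates the $\cL^2_G$-norm. Thus $\xi\in\cL^2_G$ and $\xi^n\to\xi$ in that space. It follows that $Y_t=\E^G_t[\xi]$ q.s.\ for each $t$. In particular $Y$ is a $G$-martingale with $Y_0=\E^G[\xi]$ and $Y_1=\xi$.

By Propositions \ref{p.approx} and \ref{p.closed}, $Y\in\cC$. This is the first equality in \eqref{e.main}, and the second follows by subtracting its value at $t=1$. The bound \eqref{e.bound} follows from \eqref{e.apriori}. Lemma \ref{l.int} gives the assertion on the integral, and shows that
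\[
-K=(Y-Y_0)-\int_0^\cdot H_s\,dB_s
\]
is a $G$-martingale.

Finally, let $(H',K')\in\bH\times\bI$ also satisfy \eqref{e.main}. Under each $\dbP\in\cP$, the process $\int_0^\cdot(H_s-H'_s)\,dB_s=K-K'$ is a continuous martingale of finite variation starting from $0$, so it vanishes. Hence $K=K'$ q.s.\ and $\|H-H'\|_\bH=0$.\qed

\begin{rem}
The proof does not depend on the shape of $A$. Let $A$ be any non-empty compact convex set of non-negative symmetric matrices, take $\cP:=\overline\cP$, and define $\cH^2_\cP$ as the completion of the step processes, as in \cite{HJL}. An element of this completion determines an It\^o integrand under each $\dbP$, so the present section applies unchanged. In the Appendix the perturbation of $\alpha$ is simply omitted. Theorem \ref{t.main} therefore holds in this form for every monotone sublinear $G$, without the block structure assumed in \cite{HJL}.
\end{rem}

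\section{Appendix}

Here we deduce Proposition \ref{p.dual} from Theorem \ref{t.dhp}. From Section \ref{s.mrt} we use only \eqref{e.close} and \eqref{e.ito}. These were obtained from Section \ref{s.G} and It\^o's formula under a single measure, so the argument is not circular.

\begin{proof}[Proof of Proposition \ref{p.dual}]
(i) Let $\dbP\in\overline\cP$. Since $H^\e$ is bounded, \eqref{e.ito} gives $\E^\dbP[Y^\e_1]\le Y_0$. Letting $\e\to0$ in \eqref{e.close}, we get $\E^\dbP[\xi]\le\E^G[\xi]$.

For the converse, take $\alpha$ as in Theorem \ref{t.dhp} and set $\alpha^\theta:=(1-\theta)\alpha+\theta\oa$ for $\theta\in(0,1)$. The law of $X^{\alpha^\theta}$ is in $\overline\cP$, and under it $\hat a\ge(1-\theta)\ua+\theta\oa$. We check that this law is in $\cP$. With the second reading of Remark \ref{r.class} this is clear, because $\oa>0$. With the first, let $\Pi$ be the orthogonal projection on the kernel of $\ua$. For small $c>0$ we have $cI_d\vee\ua=\ua+c\Pi$, and this matrix is at most $\oa$ because $\cP$ is not empty. Hence
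\[
(1-\theta)\ua+\theta\oa\ge\ua+\theta c\,\Pi=(\theta c)I_d\vee\ua,
\]
which is \eqref{e.lower}. The square root is uniformly continuous on $A$, so $X^{\alpha^\theta}_t\to X^\alpha_t$ in $L^2$ for each $t$ as $\theta\to0$. Therefore $\E[\xi(X^\alpha)]\le\sup_{\dbP\in\cP}\E^\dbP[\xi]$, and Theorem \ref{t.dhp} gives (i).

(ii) By \eqref{e.shift} and (i), for every $\omega$,
\[
\E^G_t[\xi](\omega)=\sup_{\dbQ\in\cP}g_\dbQ(\omega),\qquad g_\dbQ(\omega):=\E^\dbQ[\xi(\omega\otimes_t\cdot\,)] .
\]
Let $\dbP'$ be the image of $\dbP\times\dbQ$ under $(\omega,\omega')\mapsto\omega\otimes_t\omega'$. It agrees with $\dbP$ on $\cF_t$. Under $\dbP'$ the increments of $B$ after time $t$ are independent of $\cF_t$ and have the same law as under $\dbQ$. Thus $\dbP'\in\cP(t,\dbP)$, with constant $\min(c(\dbP),c(\dbQ))$ in \eqref{e.lower}, and
\[
g_\dbQ=\E^{\dbP'}[\xi\,|\,\cF_t]\le M^\dbP_t(\xi),\qquad\dbP\text{-a.s.}
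\]
The functions $g_\dbQ$ have a common Lipschitz constant on the separable space $\Omega$. Their pointwise supremum is therefore that of a countable subfamily, and (ii) follows.
\end{proof}

\end{document}
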